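\documentclass[12pt,journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Rout}{\overline{\mathsf{R}}}
\newcommand{\Rin}{\underline{\mathsf{R}}}
\newcommand{\mb}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{A Short Proof of the Constant-Gap Theorem for the Dirty Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang approximated, to within a constant gap, the capacity region of the $K$-user Gaussian multiple access channel in which every transmitter knows one of $K$ independent Gaussian interferences. We give a short proof of this theorem. Each transmitter uses one codebook and one scalar modulo operation, and the moduli divide one another. The achievable region then follows from the chain rule for mutual information. The argument also lowers the sum-rate gap from $K(\log_2K+\frac12)$ bits to less than $2K$ bits for $K\ge3$, and it needs only causal knowledge of the interferences.
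\end{abstract}

\section{Introduction}
A transmitter that knows an additive Gaussian interference in advance can communicate as if it were absent \cite{Costa}. This fails when the interference is a sum of pieces known to different transmitters. Each piece must be handled by the transmitter that sees it, and what a weak transmitter leaves behind harms all users.

We study the $K$-user dirty multiple access channel (MAC)
\begin{align*}
y=\sum_{i=1}^K(x_i+s_i)+z .
\end{align*}
The interferences $s_i\sim\mathcal N(0,Q_i)$ and the noise $z\sim\mathcal N(0,1)$ are i.i.d.\ over time. These and the uniform messages $w_1,\dots,w_K$ are mutually independent. Transmitter $i$ has rate $R_i$ and power $P_i$, and its input is a function of $w_i$ and the whole sequence $s_i$. Since the noise is normalized, $P_i$ and $Q_i$ are the signal-to-noise and interference-to-noise ratios. Users are numbered so that $P_1\ge\dots\ge P_K>0$.\footnote{Users with zero power can be admitted. They stay silent, their $p_i$ and their terms in the inner bounds are zero, and the smallest positive power replaces $P_K$ in the definition of the other $p_i$ in Section~\ref{sec:scheme}. The proofs are otherwise unchanged.} The capacity region is the closure of the set of rate tuples for which the average error probability can be made to vanish, and we call its points achievable. Our codes obey the power constraints in every block, while the converse needs them only in expectation.

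\subsection{Related Works}
Philosof, Zamir, Erez and Khisti \cite{PZEK} introduced distributed modulo-lattice precoding for this channel, in both scalar and high-dimensional form, and approximated the capacity region under strong interference. Wang \cite{Wang} treated all $K$, $P_i$ and $Q_i$. He gave inner and outer bounds on the sums $\sum_{i\ge k}R_i$ that differ by at most
\begin{align}
g_k:=(K-k+1)\left(\log K+\tfrac12\right)\ \text{bits}. \label{eq:g}
\end{align}
His scheme has $K$ layers and $K(K+1)/2$ dithered sub-encoders, built on lattices that are good for quantization. For two users he obtained the sharper gaps of $1$ and $0.5$ bits \cite{WangCoop}. Later work includes two-user inner bounds by Zhu and Gastpar \cite{ZG} and outer bounds for a single interference by Yang \emph{et al.} \cite{YLSP}. We know of no proof of the general $K$-user theorem other than Wang's.

Our ingredients have the following sources. Scalar modulo precoding is due to Tomlinson \cite{Tom} and Harashima and Miyakawa \cite{HM}. Coding over maps from the state to the input is due to Shannon \cite{Shannon}; see \cite{SK} for the MAC. Nested chains of lattices were used to accommodate unequal powers by Nam, Chung and Lee \cite{NCL}, and nested lattices also underlie \cite{ZG}. The outer bound we prove is Wang's, and the estimate $h(s|y)\le h(y-s)$ in its proof already appears in \cite{PZEK,Wang}.

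\subsection{Main Contribution}
We prove Wang's theorem, with the gap \eqref{eq:g} for all $K$ and all channel parameters, by a scheme without layers. In \cite{Wang}, a strong transmitter precodes again in the layer of every weaker one. If the moduli divide one another, a single precoding step suffices: an interference that has been cancelled modulo a number is also cancelled modulo its divisors.

Messages need not be split either. The output reduced modulo the $k$th modulus is independent of the other users' codeword symbols. Hence all the information it carries about the $K$ symbols is available to user $k$, and the chain rule evaluates this information in one display, \eqref{eq:chain}.

The proof uses the MAC coding theorem and elementary entropy inequalities. It needs no existence theorem for lattices, no dithers and no Fourier--Motzkin elimination. The converse becomes a telescoping sum of one-user Fano inequalities, and the gap is bounded one term at a time. The resulting gap is at most $2(K-k)+\frac23$ bits.

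\subsection{Notations}
\begin{itemize}
\item Logarithms are binary and $\log^+a=\max\{0,\log a\}$. Boldface marks a block of $N$ channel uses.
\item We write $v_S=(v_i)_{i\in S}$ and $[a:b]=\{a,\dots,b\}$. The tuple $v_{-k}$ consists of all $v_i$ with $i\ne k$.
\item The part of the output that comes from the noise and from users $k,\dots,K$, and its nominal power, are
\begin{align*}
y_k:=z+\sum_{i=k}^K(x_i+s_i),\qquad V_k:=1+\sum_{i=k}^K(P_i+Q_i).
\end{align*}
In particular $y_1=y$, $y_{K+1}=z$ and $V_{K+1}=1$.
\end{itemize}

\subsection{Paper Organization}
Section~\ref{sec:aux} reduces achievability to one mutual information per user, and Section~\ref{sec:scheme} bounds these for our scheme. Section~\ref{sec:gap} states the main theorem, and Section~\ref{sec:conc} concludes. Appendices~\ref{app:outer} and~\ref{app:gap} complete the proof. Appendix~\ref{app:wang} is a supplement that recovers the particular inner bound of \cite{Wang}; the main theorem does not use it.

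\section{An Auxiliary Channel Without States}\label{sec:aux}
Suppose that transmitter $i$ turns a codeword symbol $v_i$ into the input $x_i=f_i(v_i,s_i)$, using the same map at every time. The channel from $v_{[1:K]}$ to $y$ is then an ordinary memoryless MAC.

We use the MAC coding theorem in its random coding form \cite[Ch.~4]{EGK}. Let $v_1,\dots,v_K$ be independent, and suppose that $\sum_{i\in S}R_i<I(v_S;y|v_{S^c})$ for every nonempty set $S$ of users with positive rates. Then, for codebooks drawn i.i.d.\ from the laws of the $v_i$, the error probability averaged over the codebooks tends to zero. For real alphabets, the decoder first quantizes the codeword symbols and the output finely enough to preserve these strict inequalities.

\begin{lemma}[Auxiliary Channel]\label{lem:aux}
Let $v_1,\dots,v_K$ be independent of each other and of $(s_{[1:K]},z)$, and let $x_i=f_i(v_i,s_i)$ satisfy $\E x_i^2<P_i$. A tuple $R_{[1:K]}\ge0$ is achievable whenever
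\begin{align*}
\sum_{i=k}^KR_i\le I(v_k;y|v_{-k}),\qquad k\in[1:K].
\end{align*}
\end{lemma}
\begin{IEEEproof}
If $k$ is the least element of $S$, then
\begin{align*}
\sum_{i\in S}R_i\le\sum_{i=k}^KR_i\le I(v_k;y|v_{-k})\le I(v_S;y|v_{S^c}),
\end{align*}
the last step by the chain rule. So random codes with rates $(1-\epsilon)R_i$ have vanishing error probability. Let a transmitter fall silent as soon as its next symbol would take its energy above $NP_i$. Under the random code its intended inputs are i.i.d.\ with $\E x_i^2<P_i$, so this happens with vanishing probability. Now fix codebooks that perform at least as well as the average, and let $\epsilon\to0$.
\end{IEEEproof}

\section{Nested Modulo Scheme}\label{sec:scheme}
\subsection{Two Facts on Modulo Reduction}
Let $a\bmod\Delta$ be the point of $a+\Delta\mathbb Z$ in $[-\Delta/2,\Delta/2)$.
\begin{itemize}
\item[(F1)] If $v$ is uniform on this interval and independent of a random vector $a$, then $(v+f(a))\bmod\Delta$ is uniform and independent of $a$, for any function $f$. This is because a cyclic shift preserves the uniform law.
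\item[(F2)] $h(a\bmod\Delta)\le h(a)$. This is because the folded density at $a\bmod\Delta$ is at least the original density at $a$.
\end{itemize}

\subsection{Encoding}
Let $p_i$ be the largest of the numbers $P_K,4P_K,4^2P_K,\dots$ that does not exceed $P_i$. Thus $p_i\le P_i\le4p_i$ and $p_K=P_K$. Put $\Delta_i:=\sqrt{4\pi e\,p_i/3}$. The ratios $\Delta_i/\Delta_{i+1}$ are positive integers, so
\begin{align}
\Delta_1\mathbb Z\subseteq\Delta_2\mathbb Z\subseteq\dots\subseteq\Delta_K\mathbb Z. \label{eq:nest}
\end{align}
Take $v_i$ uniform on $[-\Delta_i/2,\Delta_i/2)$ and send
\begin{align}
x_i=(v_i-s_i)\bmod\Delta_i. \label{eq:enc}
\end{align}
By (F1), $x_i$ is uniform and independent of $s_i$. Since $\pi e<9$, its power is $\Delta_i^2/12=\pi e\,p_i/9<P_i$. Hence Lemma~\ref{lem:aux} applies, and $y_j$ has variance at most $V_j$.

\subsection{Achievable Rates}
Let $t_j:=y\bmod\Delta_j$. By \eqref{eq:nest} and \eqref{eq:enc}, $x_i+s_i\equiv v_i\pmod{\Delta_j}$ for every $i\le j$. Therefore
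\begin{align}
t_j=(v_1+\dots+v_j+y_{j+1})\bmod\Delta_j. \label{eq:t}
\end{align}
Here $y_{j+1}$ is a function of $(v_{[j+1:K]},s_{[j+1:K]},z)$. So by (F1), $t_j$ is uniform and independent of $v_{-j}$. We obtain
\begin{align}
I(v_k;y|v_{-k})&\ge I(v_k;t_k|v_{-k})
\overset{\rm(a)}{=}I(v_{[1:K]};t_k)
\overset{\rm(b)}{\ge}\sum_{j=k}^KI(v_j;t_j|v_{[1:j-1]})\notag\\
&\overset{\rm(c)}{\ge}\sum_{j=k}^K\frac12\log^+\frac{\Delta_j^2}{2\pi eV_{j+1}}
=\sum_{j=k}^K\frac12\log^+\frac{2p_j}{3V_{j+1}}. \label{eq:chain}
\end{align}
Step (a) holds because $I(v_{-k};t_k)=0$. For (b), expand by the chain rule, drop the terms with $j<k$, and note that $t_j=t_k\bmod\Delta_j$ for $j\ge k$ by \eqref{eq:nest}. For (c), each term is nonnegative, $h(t_j|v_{[1:j-1]})=\log\Delta_j$, and \eqref{eq:t} and (F2) give
\begin{align*}
h(t_j|v_{[1:j]})\le h(y_{j+1})\le\tfrac12\log(2\pi eV_{j+1}).
\end{align*}

\section{Constant Gap to Capacity}\label{sec:gap}
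We can now state the two bounds and compare them. Put
\begin{align*}
D_i:=1+P_i+2\sum_{j=i+1}^K(P_j+Q_j)=P_i+2V_{i+1}-1 .
\end{align*}

\begin{lemma}[Outer Bounds]\label{lem:outer}
Every achievable tuple obeys, for each $k\in[1:K]$,
\begin{align}
\sum_{i=k}^KR_i\le\Rout_k:=\frac12\log D_k-\sum_{i=k+1}^K\frac12\log^+\frac{Q_i}{D_i}. \label{eq:outer}
\end{align}
\end{lemma}
\begin{IEEEproof}
Appendix~\ref{app:outer} derives this bound, which is that of \cite[Lemma~IV.1]{Wang}.\footnote{The arXiv statement of that lemma has a misprinted index in its inner sum. Its proof and the gap analysis there use the form \eqref{eq:outer}.}
\end{IEEEproof}

\begin{lemma}[Inner Bounds]\label{lem:inner}
A tuple $R_{[1:K]}\ge0$ is achievable if, for each $k\in[1:K]$,
\begin{align*}
\sum_{i=k}^KR_i\le\Rin_k:=\sum_{j=k}^K\frac12\log^+\gamma_j,\qquad\text{where }\gamma_j:=\frac{2p_j}{3V_{j+1}}.
\end{align*}
\end{lemma}
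\begin{IEEEproof}
Insert \eqref{eq:chain} into Lemma~\ref{lem:aux}.
\end{IEEEproof}

\begin{theorem}[Constant Gap to Capacity]\label{thm:main}
For all channel parameters and all $k\in[1:K]$,
\begin{align}
\Rout_k-\Rin_k\le2(K-k)+\tfrac23 . \label{eq:gap}
\end{align}
For $K\ge2$ this is less than $g_k=(K-k+1)(\log K+\frac12)$. For $K=1$, a rate within $\frac12\log\frac32<g_1$ of $\Rout_1$ is achievable. Consequently, for every $K$, if $R_{[1:K]}\ge0$ satisfies \eqref{eq:outer}, then the tuple with entries $\max\{0,R_k-g_k\}$ is achievable.
\end{theorem}
\begin{IEEEproof}
The computation is in Appendix~\ref{app:gap}.
\end{IEEEproof}

\begin{remark}
Our encoders never look at future interference symbols. The theorem therefore holds for causal as well as non-causal side information.
\end{remark}

\begin{remark}\label{rem:wang}
The inner bound of \cite{Wang} is that of Lemma~\ref{lem:inner} with $\gamma_j$ replaced by
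\begin{align}
\beta_j:=\frac{V_{j+1}+jP_j}{j\,(V_{j+1}+jP_{j+1})},\qquad P_{K+1}:=0. \label{eq:beta}
\end{align}
Neither region contains the other in general. Wang's always allows at least as large an $R_K$, since $\beta_K>\gamma_K$. On the other hand, take $Q_i=0$ and $P_i=L^{K+1-i}$ with $L\to\infty$. Then $\beta_j\sim L/(j+1)$ for $j<K$, $\beta_K\sim L$ and $D_1\sim L^K$, so his sum-rate gap tends to $\frac12\log K!$. Thus a gap linear in $K$ cannot be obtained from his pair of bounds.
\end{remark}

\section{Conclusion}\label{sec:conc}
One scalar modulo operation per transmitter is enough to approach the capacity region of the dirty MAC within a constant gap. The layered form of the region, discovered in \cite{Wang}, arises here from the chain rule and does not have to be built into the encoders. We do not know whether the sum-rate gap can be made sublinear in $K$.

\appendices
\section{Proof of Lemma~\ref{lem:outer}}\label{app:outer}
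Give the receiver $w_{[1:i-1]}$ and $\mb s_{[1:i]}$, so that it can remove users $1,\dots,i-1$ from $\mb y$. Fano's inequality and the independence of messages and interferences give
\begin{align*}
NR_i-o(N)\le I(w_i;\mb y_i|\mb s_i)=h(\mb y_i|\mb s_i)-h(\mb y_{i+1}).
\end{align*}
Sum over $i\in[k:K]$, pairing $h(\mb y_i|\mb s_i)$ with $-h(\mb y_i)$ for $i>k$:
\begin{align}
N\sum_{i=k}^KR_i-o(N)\le h(\mb y_k|\mb s_k)-h(\mb z)-\sum_{i=k+1}^KI(\mb s_i;\mb y_i). \label{eq:tele}
\end{align}
The vector $\mb y_i-\mb s_i$ is the sum of the independent vectors $\mb z$, $\mb x_i$ and $\mb x_j+\mb s_j$ for $j>i$. As $\E\|\mb x_j+\mb s_j\|^2\le2N(P_j+Q_j)$, its covariance matrix has trace at most $ND_i$. Hence
\begin{align*}
\max\{h(\mb y_i|\mb s_i),\,h(\mb s_i|\mb y_i)\}\le h(\mb y_i-\mb s_i)\le\tfrac N2\log(2\pi eD_i).
\end{align*}
It follows that $h(\mb y_k|\mb s_k)-h(\mb z)\le\frac N2\log D_k$ and $I(\mb s_i;\mb y_i)\ge\frac N2\log^+(Q_i/D_i)$, the latter being trivial if $Q_i=0$. Substitute these in \eqref{eq:tele} and let $N\to\infty$.

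\section{Proof of Theorem~\ref{thm:main}}\label{app:gap}
For $j<K$ we have $D_j\le P_j+2V_{j+1}$ and $D_{j+1}+Q_{j+1}\ge V_{j+1}$. So \eqref{eq:outer} gives
\begin{align}
\Rout_j-\Rout_{j+1}=\frac12\log\frac{D_j}{\max\{D_{j+1},Q_{j+1}\}}\le\frac12\log\left(4+\frac{2P_j}{V_{j+1}}\right). \label{eq:incr}
\end{align}
Using $P_j\le4p_j$ and $P_K=p_K$, we get
\begin{align*}
\Rout_j-\Rout_{j+1}&\le\tfrac12\log(4+12\gamma_j)\le2+\tfrac12\log^+\gamma_j\qquad(j<K),\\
\Rout_K&=\tfrac12\log\left(1+\tfrac32\gamma_K\right)\le\tfrac12\log\tfrac52+\tfrac12\log^+\gamma_K .
\end{align*}
Summing from $j=k$ proves \eqref{eq:gap}, because $\frac12\log\frac52<\frac23$. For $K\ge3$ the bound \eqref{eq:gap} is below $g_k$ since $\log K+\frac12>2$. For $K=2$ its values are $\frac83<g_1=3$ and $\frac23<g_2=\frac32$.

For $K=1$, Costa's theorem \cite{Costa} gives gap zero, but rescaling \eqref{eq:enc} as in \cite{ESZ} already suffices. Put $\alpha=P_1/(1+P_1)$ and $\Delta=\Delta_1/\alpha$. Take $v_1$ uniform modulo $\Delta$, let $u=(v_1-s_1)\bmod\Delta$, and send $x_1=\alpha u$, which has power $\Delta_1^2/12<P_1$. Then $y\equiv v_1+z-(1-\alpha)u\pmod\Delta$. The variance of $z-(1-\alpha)u$ is at most $1+1/P_1=1/\alpha$, so (F2) gives
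\begin{align*}
I(v_1;y)\ge\log\Delta-h\big((y-v_1)\bmod\Delta\big)\ge\frac12\log\frac{\alpha\Delta^2}{2\pi e}=\Rout_1-\frac12\log\frac32 .
\end{align*}
The rate $I(v_1;y)$ is achievable by Lemma~\ref{lem:aux}.

It remains to prove the last assertion for $K\ge2$. Let $R_i'=\max\{0,R_i-g_i\}$ and fix $k$. If $R'_{[k:K]}$ is not zero, let $j\ge k$ be the first index with $R'_j>0$. Then
\begin{align*}
\sum_{i=k}^KR_i'\le\sum_{i=j}^KR_i-g_j\le\Rout_j-g_j\le\Rin_j\le\Rin_k ,
\end{align*}
and Lemma~\ref{lem:inner} applies. This completes the proof of the theorem.

\section{Supplement: The Inner Bound of \cite{Wang}}\label{app:wang}
Lemma~\ref{lem:aux} and \eqref{eq:incr} also yield the theorem with Wang's own inner bound \eqref{eq:beta}, exactly as it is formulated in \cite{Wang}.

\emph{Gap.} For $j<K$, the inequality $P_{j+1}\le V_{j+1}$ gives $P_j/V_{j+1}\le K\beta_j$. So \eqref{eq:incr} is at most $\frac12\log(4+2K)+\frac12\log^+\beta_j$, and $4+2K\le2K^2$ because $K\ge2$ here. Also $\Rout_K\le\frac12\log K+\frac12\log^+\beta_K$. Each of the $K-k+1$ terms thus loses at most $\log K+\frac12$ bits, for a total of $g_k$.

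\emph{Achievability.} We take Wang's layered signals and only shorten their analysis. Like his proof, this needs lattices whose normalized second moments tend to $1/(2\pi e)$ \cite{ZF}. After scaling, that result says the following. For each $\epsilon>0$ there are $n$ and a lattice $\Lambda\subset\mathbb R^n$ such that a uniform point $u$ of its Voronoi cell has $\E\|u\|^2<n$ and $h(u)\ge\frac n2\log(2\pi e)-n\epsilon$. Below, a symbol is a block of $n$ channel uses. Lemma~\ref{lem:aux}, (F1) and (F2) carry over with the same proofs.

Put $\Theta_j=P_j-P_{j+1}$ and omit every layer $j$ with $\Theta_j=0$; for these, $\beta_j\le1$. Put
\begin{align*}
\Lambda_j=\sqrt{\Theta_j}\,\Lambda,\qquad W_j=V_{j+1}+jP_{j+1},\qquad \alpha_j=\frac{j\Theta_j}{W_j+j\Theta_j}.
\end{align*}
Let $v_i=(v_{ij})_{j\ge i}$ have independent components, uniform on the cells of the $\Lambda_j$. Send
\begin{align*}
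x_i=\sum_{j\ge i}x_{ij},\qquad x_{ij}=\Big[v_{ij}-\alpha_j\Big(s_i+\sum_{i\le l<j}x_{il}\Big)\Big]\bmod\Lambda_j .
\end{align*}
By (F1), the $x_{ij}$ are uniform on their cells and independent of each other and of $(s_{[1:K]},z)$. Hence $\E\|x_i\|^2<nP_i$. Substitution gives $\alpha_jy\equiv\sum_{i\le j}v_{ij}+\xi_j\pmod{\Lambda_j}$, where
\begin{align*}
\xi_j&=\alpha_j\Big(z+\sum_{i>j}s_i+\sum_{l>j}\sum_{i\le l}x_{il}\Big)-(1-\alpha_j)\sum_{i\le j}x_{ij},\\
\tfrac1n\E\|\xi_j\|^2&\le\alpha_j^2W_j+(1-\alpha_j)^2j\Theta_j=\Theta_j/\beta_j .
\end{align*}
For $j\ge k$, the congruence shows that
\begin{align*}
h(v_{kj}|y,v_{-k})\le h(\xi_j\bmod\Lambda_j)\le\tfrac n2\log(2\pi e\Theta_j/\beta_j).
\end{align*}
The components of $v_k$ are independent, so
\begin{align*}
\frac1nI(v_k;y|v_{-k})\ge\frac1n\sum_{j\ge k}I(v_{kj};y,v_{-k})\ge\sum_{j=k}^K\max\left\{0,\tfrac12\log\beta_j-\epsilon\right\}.
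\end{align*}
Apply Lemma~\ref{lem:aux} and let $\epsilon\to0$.

\end{document}
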